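\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\breve{\mathbb Q}_p}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title[Obstructions to semi-stable reduction]{Shimura varieties with unipotent monodromy and no semi-stable model}
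\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask over which $p$-adic fields a Shimura variety has a semi-stable model of any kind, when its group is split at $p$. For every prime $p$ and every $n\ge2$ we find a projective unitary Shimura variety of neat level, quasi-parahoric at $p$, which has unipotent monodromy but acquires semi-stable reduction exactly when the ramification index is divisible by $n$. So a wild base change can be unavoidable. For odd $p$ we also find a projective Shimura variety of parahoric level with unipotent monodromy and no semi-stable model over any extension of odd ramification index. Both obstructions are stable birational invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{}
This paper is about the limits of the search for semi-stable models of Shimura varieties. Such models are known in a growing list of cases, starting from the Drinfeld case \cite{RZ} and the work of Genestier \cite{Ge} and Kr\"amer \cite{Kr}. Zachos and Zhao \cite{ZZ} obtained them over the splitting field for ramified unitary groups of signature $(n-s,s)$, $s\le3$, at $\pi$-modular level. Yang, Zachos and Zhao \cite{YZZ1} treated many maximal parahoric levels and deduced that inertia acts unipotently on cohomology. For split symplectic and even orthogonal groups their construction needs a ramified quadratic base change. Without it, one has regular models whose special fibers have multiplicities one and two \cite{PZ,YZZ2}. These are cases of a conjecture of Pappas \cite{P}, which is stated for all quasi-parahoric levels in \cite[Conjecture 1.1]{YZZ2}.

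All these models come from equivariant modifications of a local model. It is natural to ask whether the base change and the multiplicities are imposed by the method or by the variety. For a curve of genus at least two, unipotent monodromy already implies semi-stable reduction \cite{DM}. Is the same true for Shimura varieties, if one allows \emph{arbitrary} models? If not, does a tame extension, or one of bounded degree, always suffice? We show that the first question has a negative answer at parahoric level, and that all of them do at quasi-parahoric level.

\subsection{}
Put $k=\overline{\mathbb F}_p$, $W=W(k)$ and $\Qb=W[1/p]$. Throughout, $L/\Qb$ is a finite extension of degree $e$, with ring of integers $O$ and uniformizer $\varpi$. Models are proper and flat. A model is \emph{semi-stable} if it is regular and its special fiber is a reduced divisor with normal crossings in the \'etale topology. It is \emph{strictly} semi-stable if in addition the components are smooth. We work with one geometric component of the canonical model of a Shimura variety. This is enough for the non-existence statements.

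Let $J\subset\PGL_n(\Q_p)$ be the normalizer of an Iwahori subgroup. It is the stabilizer of the barycenter of an alcove, a maximal compact and quasi-parahoric subgroup.

\begin{Theorem}\label{A}
Let $p$ be any prime and $n\ge2$. There is a $\Q$-simple adjoint unitary group $G$ with $G_{\Q_p}=\PGL_n^4$, a neat level $K=K_pK^p$ with $K_p=J\times J\times\PGL_n(\Z_p)^2$, and a geometrically connected component $X$ of $\mathrm{Sh}_K(G)$ over $\Qb$, smooth and projective of dimension $3(n-1)$, such that:
\begin{itemize}
\item[a)] $X$ has a log smooth model over $W$ with reduced special fiber, and a finite \'etale cover of $X$ has a strictly semi-stable model over $W$. In particular, inertia acts unipotently on the $\ell$-adic cohomology of $X$ for $\ell\neq p$.
\item[b)] Every regular $O$-model of a smooth proper variety stably birational to $X_L$ has a component of multiplicity $n/\gcd(n,e)$ in its special fiber.
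\item[c)] If $n\mid e$, then $X_L$ has a projective strictly semi-stable model.
\end{itemize}
Thus $X_L$ has semi-stable reduction if and only if $n\mid e$.
\end{Theorem}

So the multiplicities in Pappas's conjecture cannot be bounded, even for split groups of type $A$ and even if equivariance is given up. Taking $n=p$ gives the following.

\begin{Corollary}
For every $p$ there is a projective unitary Shimura variety of neat level, with log smooth reduction and unipotent monodromy, that has no semi-stable model over any tamely ramified extension of $\Qb$.
\end{Corollary}

Theorem \ref{A} uses the component group of $J$. At parahoric level there is a second, subtler obstruction.

\begin{Theorem}\label{B}
Let $p$ be odd. There is a Shimura datum of abelian type with $G_{\Q_p}$ split, a level $K=K_pK^p$ with $K_p$ parahoric, and a geometrically connected component $X$ of $\mathrm{Sh}_K(G)$ over $\Qb$, uniformized by a torsion-free cocompact group, such that:
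\begin{itemize}
\item[a)] Inertia acts unipotently on the $\ell$-adic cohomology of $X$ for $\ell\ne p$.
\item[b)] If $e$ is odd, no smooth proper variety stably birational to $X_L$ has a semi-stable model.
\end{itemize}
\end{Theorem}

In Theorem \ref{B} the group is a product and the level is not neat. We do not know an example whose level is both neat and parahoric. Our results neither prove nor disprove Pappas's conjecture itself, which allows non-reduced fibers.

\subsection{}
In both theorems the natural integral model is singular along a stratum of positive dimension, and the transversal singularity is \emph{twisted} over the function field of that stratum. In Theorem \ref{A} the singularity is $x_1\cdots x_n=y_1\cdots y_n=p$, and monodromy rotates the two sets of variables independently. In Theorem \ref{B} it is $q(y)=p$ for an anisotropic quadratic form $q$ of dimension six. Theorem \ref{cone} shows that a semi-stable model would force a hidden symmetry on the set of values of $q$.

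We briefly place this among earlier work. He, Pappas and Rapoport \cite{HPR} classified the cases in which the canonical local model is semi-stable, which does not exclude other models. Monodromy criteria are known to fail for some other varieties, such as genus one curves without points and, for good reduction, K3 surfaces \cite{LM}. Part c) of Theorem \ref{A} is an equivariant form of the toroidal method of \cite{KKMS} (see also \cite{Ha}). Lemma \ref{R} is a variant of the specialization of $R$-equivalence \cite{Ko}. Anisotropic forms over function fields of strata are a familiar tool in rationality problems \cite{Sch}. Proposition \ref{stable} adapts an argument of Chai \cite{Ch}.

The paper is organized as follows. In \S\ref{prelim} we compare the reductions of a point in two models. The two obstructions are proved in \S\ref{products} and \S\ref{cones}, with no reference to Shimura varieties. Theorems \ref{A} and \ref{B} are deduced in \S\ref{unitary} and \S\ref{orthogonal}.

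\section{Preliminaries}\label{prelim}

\subsection{Points and $R$-equivalence}
For a field $\kappa\supset k$, fix a complete discrete valuation ring $C=C_\kappa$ over $O$ with uniformizer $\varpi$ and residue field $\kappa$. Let $\cY$ be a model of a smooth proper geometrically connected $L$-variety $Y$. A \emph{point of degree $\delta$ over $\kappa$} is an element of $\cY(V)$, where $V$ is the ring of integers in a totally ramified extension of $\operatorname{Frac}C$ of degree $\delta$. It has a \emph{reduction} in $\cY(\kappa)$. If $\delta=2$, write $\varpi=as^2$ with $s$ a uniformizer of $V$. The image of $a$ in $\kappa^\times/\kappa^{\times2}$ is the \emph{class} of the point.

By the implicit function theorem, a point can be moved into any dense open subset of $Y$ without changing $V$ or the reduction. Two $\kappa$-points of a scheme are \emph{$R$-equivalent} if they are joined by a chain of morphisms from $\PP^1_\kappa$, linked at $\kappa$-points.

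\begin{Lemma}\label{R}
Let $\cY$ be a semi-stable model, $U\subset Y$ a dense open subset, $\cX$ a proper $O$-scheme and $f:U\to\cX$ an $O$-morphism. Let $P_1,P_2$ be points over $\kappa$ that lie in $U$ and have the same reduction $y\in\cY(\kappa)$. Then the reductions of $f(P_1)$ and $f(P_2)$ are $R$-equivalent in $\cX_k(\kappa)$.
\end{Lemma}

\begin{proof}
The completed local ring $A$ of $\cY_C$ at $y$ is regular. A regular system of parameters $z=(z_1,\dots,z_N)$ gives a presentation
\begin{equation}\label{pres}
A=C[[z]]/(\varpi-g(z)),\qquad g\in(z).
\end{equation}
Let $P_i$ take values in $V_i$, with uniformizer $s_i$. Write $z(P_i)=\phi_i(s_i)$, where $\phi_i$ is a vector of power series over $C$ without constant term. The ring
\[
B=C[[s_1,s_2]]/\bigl(\varpi-g(\phi_1(s_1)+\phi_2(s_2))\bigr)
\]
is regular of dimension two, and $z\mapsto\phi_1(s_1)+\phi_2(s_2)$ defines $A\to B$. The quotient $B/(s_2)$ is a discrete valuation ring surjecting onto $V_1$, so it equals $V_1$. Likewise $B/(s_1)=V_2$. We obtain a rational map from $\Spec B$ to $\cX$ which restricts to $f(P_1)$ and $f(P_2)$ on the two axes.

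This map becomes a morphism after finitely many blow-ups of closed points. The strict transforms of the axes meet the fiber over the closed point of $\Spec B$ in $\kappa$-points. All $\kappa$-points of that fiber are $R$-equivalent, by induction on the number of blow-ups. Indeed, rational curves lift, a $\kappa$-point is replaced by $\PP^1_\kappa$, and blowing up any other point adds no $\kappa$-point.
\end{proof}

\subsection{Points of degree two}

\begin{Lemma}\label{two}
Let $p\ne2$ and let $\cY$ be a semi-stable model. Suppose that $y\in\cY(\kappa)$ is the reduction of a point of degree two and class $a$, but of no point of odd degree. Then there is a non-square $d\in\kappa^\times$ such that:
\begin{itemize}
\item[a)] $y$ is the reduction of a point of degree two and class $-da$;
\item[b)] $d$ has even order at every discrete valuation of $\kappa$ that is trivial on $k$.
\end{itemize}
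\end{Lemma}

\begin{proof}
Use \eqref{pres}. Any substitution $z_j=c_js^{m_j}$, with $c_j\in C$ and $m_j\geq1$, maps $A$ to a discrete valuation ring with uniformizer $s$ and residue field $\kappa$. If $\varpi$ has finite order $\delta$ there, this is a point of degree $\delta$ with reduction $y$.

The number of geometric branches at $y$ is the order of $\varpi$ in $A$, so it is at most two. One branch would give a point of degree one. So there are two, and for suitable parameters
\[
\varpi\equiv\lambda(z_1^2-dz_2^2)\pmod{\fm_A^3},\qquad\lambda,d\in\kappa^\times.
\]
The branches are defined over $\kappa(\sqrt d)$. If $d$ were a square we could arrange $\varpi=z_1z_2$, and $(z_1,z_2)=(s,s^2)$ would give a point of degree three. So $d$ is not a square.

The given point shows that $a=\lambda(c_1^2-dc_2^2)$ for some $c_1,c_2\in\kappa$. Lifting the substitution $(z_1,z_2)=(dc_2s,c_1s)$ gives a point of class $\lambda(d^2c_2^2-dc_1^2)=-da$. This proves a).

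The points of $\cY_k$ with an unordered pair of distinct branches form a scheme $\cY^{(2)}$ finite over $\cY_k$. Ordering the pair gives an \'etale double cover of $\cY^{(2)}$, whose fiber at $y$ is $\Spec\kappa(\sqrt d)$. As $\cY^{(2)}$ is proper over $k$, this extension is unramified at every valuation as in b).
\end{proof}

\section{Twisted Products of Drinfeld Local Models}\label{products}

Put $\Omega=(\Z/n)^2$ and
\[
\mathrm M=\Spec W[x_j,y_j:j\in\Z/n]\big/\bigl(\textstyle\prod_jx_j-p,\ \prod_jy_j-p\bigr).
\]
Let $\wt\cX$ be a projective $W$-scheme with geometrically connected generic fiber $\wt X$, a free action of $\Omega$, and effective Cartier divisors $D_j,D'_j$ for $j\in\Z/n$. We assume:
\begin{enumerate}
\item \'Etale locally there is a smooth morphism $\wt\cX\to\mathrm M$ for which $D_j$ and $D_j'$ are the divisors of $x_j$ and $y_j$.
\item The element $(\alpha,\beta)\in\Omega$ takes $D_j$ to $D_{j+\alpha}$ and $D'_j$ to $D'_{j+\beta}$.
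\item Some connected component $Z$ of $\bigcap_j(D_j\cap D'_j)$ is $\Omega$-stable.
\end{enumerate}
Let $\cX=\wt\cX/\Omega$, with generic fiber $X$. It is log smooth with reduced special fiber.

The scheme $\wt\cX_O$ is toroidal. Its cone is the cone over $e\Delta\times e\Delta$, where $\Delta$ is the standard simplex with $n$ vertices, in the lattice
\[
\bigl\{(a,b,h)\in\Z^n\times\Z^n\times\Z:\ \textstyle\sum a_j=\sum b_j=eh\bigr\}.
\]
Here $a_j,b_j,h$ are the orders of $x_j,y_j,\varpi$. We use the usual dictionary between subdivisions and modifications \cite{KKMS,Ka}.

\subsection{The obstruction}

\begin{Theorem}\label{mult}
Let $d=n/\gcd(n,e)$. Every regular model of a smooth proper variety stably birational to $X_L$ has a component of multiplicity $d$ in its special fiber.
\end{Theorem}

\begin{proof}
Multiplying by a projective space preserves the hypotheses and the multiplicities. So we may assume that the regular model $\cY$ has the same function field as $X_L$.

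Let $\wt\cY$ be the normalization of $\cY$ in the function field of $\wt X_L$. Each local ring of $\cY$ of dimension one dominates a point of the proper scheme $\cX_O$, and $\wt\cX_O\to\cX_O$ is \'etale. So $\wt\cY\to\cY$ is \'etale in codimension one, hence \'etale by purity. Thus $\wt\cY$ is regular, carries an action of $\Omega$, and has the same multiplicities as $\cY$.

Put $g=\gcd(n,e)$. The star subdivision at the primitive vector $a_j=b_j=e/g$, $h=d$ has exactly one exceptional prime divisor over $Z$. By (2) and (3), its $\Z$-valued valuation $v$ is $\Omega$-invariant, and $v(\varpi)=d$. The center $y\in\wt\cY$ of $v$ is therefore fixed by $\Omega$. Write $m_E$ for the multiplicity of a component $E$ of $\wt\cY_k$. The local ring at $y$ is factorial, so factoring $\varpi$ there gives
\begin{equation}\label{ineq}
d\ \ge\ \sum_{E\ni y}m_E .
\end{equation}

Fix $E\ni y$, and put $m=m_E$ and $r=\gcd(d,m)$. The valuation of $E$ has a center on $\wt\cX_O$. So we have integers $a_j=\operatorname{ord}_E(D_j)$ and $b_j=\operatorname{ord}_E(D'_j)$, with $\sum a_j=\sum b_j=em$. Let $H\subset\Omega$ be the stabilizer of $E$, and let $H_1,H_2\subset\Z/n$ be its projections. The function $j\mapsto a_j$ is $H_1$-invariant, so $|H_1|$ divides $\gcd(n,em)=gr$. The same holds for $H_2$. The orbit of $E$ thus has at least $(d/r)^2$ elements, and all of them contain $y$. By \eqref{ineq},
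\[
d\ \ge\ m\,(d/r)^2\ \ge\ d^2/r\ \ge\ d .
\]
Hence $r=d$ and $m=d$.
\end{proof}

\subsection{Semi-stable resolutions}

\begin{Proposition}\label{res}
The variety $\wt X$ has a projective strictly semi-stable model over $W$. If $n\mid e$, then $X_L$ has one over $O$.
\end{Proposition}

\begin{proof}
On $e\Delta$ use the coordinates $s_j=a_1+\dots+a_j$, so that $0=s_0\le\dots\le s_n=e$. The hyperplanes $s_j-s_i\in\Z$ cut $e\Delta$ into alcoves of type $\wt A_{n-1}$. These are unimodular simplices. They are the domains of linearity of the convex function
\[
\varphi(a)=\sum_{i<j}\sum_{t=0}^e|s_j-s_i-t|.
\]
Color a lattice point by the residue $c(a)\in\{0,\dots,n-1\}$ of $s_1+\dots+s_{n-1}$ modulo $n$. The vertices of an alcove have distinct colors, so they are totally ordered.

Triangulate each product of two alcoves by the chains for the product order. This gives a unimodular triangulation of $e\Delta\times e\Delta$. It is projective: since $-cc'$ is strictly submodular in $(c,c')$, it is induced by the heights
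\[
N\bigl(\varphi(a)+\varphi(b)\bigr)-c(a)c(b),\qquad N\gg0.
\]
The corresponding modification $\wt\cY\to\wt\cX_O$ is projective and strictly semi-stable. For $e=1$ this is the first assertion.

The rotation $(a_1,\dots,a_n)\mapsto(a_2,\dots,a_n,a_1)$ replaces $s_j$ by $s_{j+1}-s_1$ for $j<n$. It preserves the alcoves and adds $e$ to the color. So if $n\mid e$, the triangulation and the colors are $\Omega$-invariant. Then $\Omega$ acts on $\wt\cY$, freely because it does so on $\wt\cX_O$. Two distinct components that meet have different pairs of colors, so they lie in different orbits. Hence $\wt\cY/\Omega$ is strictly semi-stable.
\end{proof}

\begin{Remark}
All sufficiently large dilations of a lattice polytope have unimodular triangulations \cite{Liu}. So the divisibility condition on $e$ comes from (3), and cannot be seen \'etale locally.
\end{Remark}

\section{Twisted Quadric Cones}\label{cones}

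In this section $p\neq2$ and $e$ is odd. Let $\cX$ be a model of a smooth proper geometrically connected $L$-variety $X$. Let $\kappa\supset k$ be a field, $\xi\in\cX(\kappa)$, and $q$ an anisotropic quadratic form over $\kappa$ in $m$ variables. Put $\kappa'=\kappa(u_1,\dots,u_m)$ and take $C_{\kappa'}\supset C_\kappa$. We assume:
\begin{enumerate}
\item The completed local ring of $\cX\otimes C_\kappa$ at $\xi$ is $C_\kappa[[y,w]]/(\tilde q(y)-\varpi^e)$. Here $\tilde q$ is a quadratic form lifting $q$, and $w$ is a set of further variables.
\item Every morphism $\PP^1_{\kappa'}\to\cX_k$ that sends a $\kappa'$-point to $\xi$ is constant.
\end{enumerate}
Let $D(q)\subset\kappa^\times$ be the set of nonzero values of $q$.

\begin{Theorem}\label{cone}
If some smooth proper variety stably birational to $X$ has a semi-stable model, then $-d\cdot D(q)\subset D(q)$ for some non-square $d\in\kappa^\times$.
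\end{Theorem}

\begin{proof}
The form $q$ remains anisotropic over $\kappa'$. Consider a point of degree $\delta$ over $\kappa'$ with reduction $\xi$. Write its $y$-coordinates as $s^ry'$, with $s$ a uniformizer and $y'$ primitive. Then $\varpi^e=s^{2r}\tilde q(y')$, and $\tilde q(y')$ is a unit. As $e$ is odd, we conclude:
\begin{equation}\label{star}
\text{$\delta$ is even, and if $\delta=2$ the class is a value of $q$ over $\kappa'$.}
\end{equation}
Conversely, lift $u$ to $C_{\kappa'}$ and let $V=C_{\kappa'}[s]/(\tilde q(u)s^2-\varpi)$. Then $y=\varpi^{(e-1)/2}su$, $w=0$ is a point $P$ of degree two and class $q(u)$ with reduction $\xi$.

Multiplying the given semi-stable model by a projective space, we obtain a semi-stable model $\cY$ whose generic fiber shares a dense open subset $U$ with some $X\times\PP^b$. Let $f:U\to X$ be the projection. Lift $P$ to $X\times\PP^b$, move it into $U$, and let $\eta\in\cY(\kappa')$ be its reduction. By Lemma \ref{R} and (2), the map $f$ takes every point over $\kappa'$ in $U$ with reduction $\eta$ to a point with reduction $\xi$. So \eqref{star} holds for all points with reduction $\eta$.

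Lemma \ref{two} now gives a non-square $d\in\kappa'^\times$ such that $q$ represents $-d\,q(u)$ over $\kappa'$. Moreover $d$ has even order at every irreducible polynomial of $\kappa[u]$, so we may take $d\in\kappa^\times$. Finally we use the substitution principle \cite[Ch.~IX, \S1]{Lam}: if $q$ represents a polynomial over $\kappa(u)$, then it represents over $\kappa$ every nonzero value of that polynomial.
\end{proof}

\begin{Corollary}\label{albert}
Suppose that $\kappa=k(\!(t_1)\!)(\!(t_2)\!)(\!(t_3)\!)(\!(t_4)\!)$ and
\[
q=\langle1,\,t_1,\,t_2,\,t_3,\,t_4,\,t_1t_2t_3t_4\rangle .
\]
Then $q$ is anisotropic, and under (1) and (2) no smooth proper variety stably birational to $X$ has a semi-stable model.
\end{Corollary}

\begin{proof}
The valuation of rank four identifies $\kappa^\times/\kappa^{\times2}$ with $\mathbb F_2^4$. The six coefficients form the set $S$ of vectors of weight $0$, $1$ or $4$. They are distinct, so the nonzero terms of $q(y)$ have distinct valuations. Hence $q$ is anisotropic and $D(q)$ has image $S$.

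Since $-1$ is a square, it remains to see that $d+S\subset S$ forces $d=0$. Such a $d$ lies in $S$. If it has weight $1$, then $d+S$ contains a vector of weight $2$. If it has weight $4$, then $d+S$ contains one of weight $3$.
\end{proof}

\section{Application to Unitary Shimura Varieties}\label{unitary}

We fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$.

\subsection{The group and the level}
Choose a prime $\ell\ne p$ and a totally real quartic field $F$ in which $p$ splits completely and $\ell$ is inert. Let $E=FE_0$, where $E_0\subset\mathbb C$ is an imaginary quadratic field in which $p$ and $\ell$ split. The embeddings $\tau_1,\dots,\tau_4$ of $E$ over $E_0$ induce places $w_1,\dots,w_4$ above $p$.

Let $F'/F$ be totally real of degree $n$ and inert above $p$. Give $V=EF'$ the hermitian form $\mathrm{Tr}_{V/E}(cx\bar y)$, where $c\in F'$ is chosen so that the signature is $(1,n-1)$ at $\tau_1,\tau_2,\tau_3$ and $(0,n)$ at $\tau_4$. Let $U\supset SU$ be its unitary and special unitary groups over $F$. Let $\wt G$ be the $\Q$-group of similitudes with rational multiplier, $G=\wt G^{\rm ad}$, and $\cD$ the connected symmetric domain. The places $w_i$ identify $U(F\otimes\Q_p)$ with $\GL_n(\Q_p)^4$.

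Let $\wt J\subset\GL_n(\Q_p)$ be the preimage of $J$. Put
\[
\Lambda=U(F)\cap\bigl(\wt J\times\wt J\times\GL_n(\Z_p)^2\bigr),\qquad
a(\gamma)=\bigl(v_{w_1}(\det\gamma),\,v_{w_2}(\det\gamma)\bigr).
\]
Modulo $n$, the homomorphism $a$ factors through the image of $\Lambda$ in $G(\Q)$.

\begin{Lemma}\label{level}
There is a compact open $K^p\subset G(\A_f^p)$, contained in the principal congruence subgroup at an odd prime $\ell'$ that splits completely in $E$, such that $\Gamma=G(\Q)^+\cap K_pK^p$ lies in the image of $\Lambda$ and $a:\Gamma\to\Omega$ is onto.
\end{Lemma}

\begin{proof}
Choose $\delta_1,\delta_2\in E$ of norm one over $F$, such that $v_{w_j}(\delta_i)$ is $1$ for $j=i$ and $0$ otherwise. Let $\ell'\ne p$ be a large prime that splits completely in $E(\delta_1^{1/n},\delta_2^{1/n})$. For finite $v\nmid p$ define $K_v\subset U(F_v)$ as follows.
\begin{itemize}
\item Above $\ell'$, take $\Z_{\ell'}^\times\cdot(1+\ell'M_n(\Z_{\ell'}))$.
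\item If some $\delta_i$ is not a unit at $v$, then $v$ splits in $E$. Take the normalizer of an Iwahori subgroup.
\item Otherwise take the stabilizer of the lattice spanned by a fixed orthogonal basis of $V$.
\end{itemize}
The image $K^p$ of $\prod K_v$ in $G(\A_f^p)$ is compact open. We have $\delta_i\in\det K_v$ for all $v$. So strong approximation for $SU$ gives $\gamma_i\in\Lambda\cap\prod K_v$ with determinant $\delta_i$, and this proves surjectivity.

The obstruction to lifting an element of $\Gamma$ to $U(F)$ lies in $F^\times/N(E^\times)$. It is trivial at every place, hence trivial. After multiplication by a scalar of norm one, the lift lies in $\Lambda$.
\end{proof}

The level $K=K_pK^p$ is neat. Let $\Gamma_0=\ker(a:\Gamma\to\Omega)$.

\subsection{The integral model}
Choose a small compact open $K'=K'_\ell K'^\ell\subset\wt G(\A^p_f)$ that maps into $K^p$ and is normalized by it. Let $\mathcal A$ be the moduli scheme over $W$ of \cite[Definition 6.9]{RZ}, with level $K'$ away from $p$, Iwahori level at $w_1,w_2$ and hyperspecial level at $w_3,w_4$. For its abelian schemes $A$, the $p$-divisible group $H_i=A[w_i^\infty]$ has height $n$. It has dimension one for $i\le3$ and is \'etale for $i=4$. The Iwahori structures are chains of isogenies of degree $p$,
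\[
H_i=H_{i,0}\to H_{i,1}\to\dots\to H_{i,n}=H_i\qquad(i=1,2),
\]
with composite $p$. The scheme $\mathcal A$ is projective because $V$ is definite at $\tau_4$ \cite[\S5.3.3]{Lan}.

Let $D_j$ and $D'_j$ be the loci where the $j$-th isogeny of the first, respectively second, chain vanishes on Lie algebras. The local model is the product of two Drinfeld local models and $\PP^{n-1}$. Hence condition (1) of \S\ref{products} holds (see \cite[Ch.~3]{RZ} and \cite[\S3]{TY}).

The group $\wt G(\A_f^p)\times\Z^2$ acts on the tower of these schemes, with $\Z^2$ shifting the two chains. The shifts permute the divisors cyclically. The action of $EF'$ on $V$ gives a CM point on the neutral component, which has a reduction $z$ in the tower. Let $\cX'$ be the connected component of $\mathcal A$ containing $z$. Since $\cX'$ is normal with reduced special fiber, its generic fiber is geometrically connected. It is $\Gamma'\backslash\cD$ for a normal subgroup $\Gamma'$ of finite index in $\Gamma$, contained in $\Gamma_0$.

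If $\gamma\in\Lambda$ lifts an element of $\Gamma$, the Hecke operator $(\gamma^p,a(\gamma))$ preserves $\cX'$ and induces $\gamma^{-1}$ on $\Gamma'\backslash\cD$. So $\Gamma/\Gamma'$ acts on $\cX'$.

\begin{Proposition}\label{free}
This action is free.
\end{Proposition}

\begin{proof}
Suppose that $\gamma$ fixes $x\in\cX'(k)$. Then $A_x$ has an $E$-linear self-quasi-isogeny $t$ with the following properties. It respects the polarization up to $\Q^\times$. It acts on the prime-to-$p$ Tate module by an element of $\gamma K'$. It shifts the two chains, and it is an automorphism of $H_3$ and $H_4$.

Consider a ratio $\zeta$ of two roots of the characteristic polynomial of $t$ over $E$. It is a unit away from $p$, because $K^p$ is compact. It is a unit above $p$, because on each $H_i$ and its dual, $t^n$ is a scalar times an automorphism. Positivity of the Rosati involution shows that $t$ is semisimple and that all conjugates of $\zeta$ have absolute value one. So $\zeta$ is a root of unity, and the congruence condition at $\ell'$ forces $\zeta=1$.

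Thus $t\in E^\times$. The same scalar then shows that $\gamma$ fixes every point of $\cX'$, so the image of $\gamma$ lies in $\Gamma'$.
\end{proof}

\subsection{The deepest stratum}
At $z$, each $H_i$ has an action of a field of degree $n$ over $\Q_p$, so it is isoclinic. Hence $z$ is basic and lies on all $D_j$ and $D'_j$. Let $Z'$ be the component of $\bigcap_j(D_j\cap D_j')$ through $z$. It is smooth, and its completion at $z$ is the deformation space of $H_3$ in characteristic $p$. In particular, the Newton polygon is not constant on $Z'$.

\begin{Proposition}\label{stable}
The subvariety $Z'$ is $\Gamma$-stable.
\end{Proposition}

\begin{proof}
Let $I$ be the $F$-group of $E$-linear self-quasi-isogenies of $A_z$ that preserve the polarization, and let $I^1$ be its derived group. As $z$ is basic, $I$ is a totally definite inner form of $U$. It agrees with $U$ at the finite places prime to $p$, and at $w_i$ it is the group of quasi-isogenies of $H_i$ \cite[6.29, 6.30]{RZ}.

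Let $\Lambda_z\subset I(F)$ consist of the elements that are automorphisms of $H_3$ and $H_4$. The chains on $H_1$ and $H_2$ are given by powers of Frobenius, so any quasi-isogeny shifts them by the valuation of its determinant. Therefore $(t^p,a(t))$ fixes $z$ for every $t\in\Lambda_z$. (The signs are consistent because scalars act trivially.)

\emph{Step 1.} Consider the tower obtained by shrinking only $K'_\ell$. Let $N\subset\wt G(\Q_\ell)$ be the stabilizer of the component through $z$ of the deepest stratum in this tower. We claim that $N$ contains $SU(F_\ell)=\SL_n(F_\ell)$.

The group $N$ contains $\Lambda_z\cap I^1(F)\cap K'^\ell$, which is a cocompact lattice in $\SL_n(F_\ell)$. Its open subgroup $M=N\cap K'_\ell$ is the geometric monodromy group of the $\ell$-adic Tate module on $Z'$. The lattice normalizes $\operatorname{Lie}M$ and is Zariski dense. As $\mathfrak{sl}_n(F_\ell)$ is simple over $\Q_\ell$, either $\operatorname{Lie}M$ contains it or $\operatorname{Lie}M$ is central.

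In the second case $M$ is finite, since the radical of a geometric monodromy group is unipotent \cite[1.3.8]{De}. Then the Tate module is geometrically constant on a finite cover of $Z'$. The Frobenius eigenvalues show that the Newton polygon is constant, which is false. So $N\cap\SL_n(F_\ell)$ is open and contains a cocompact lattice. It has finite index in $\SL_n(F_\ell)$, and so it is the whole group.

\emph{Step 2.} Let $\gamma\in\Lambda$. By the Hasse principle for $I^1$, every element of $E$ of norm one is the determinant of an element of $I(F)$. By weak approximation we find $t\in\Lambda_z$ with $\det t=\det\gamma$. Then
\[
z\cdot(\gamma^p,a(\gamma))=z\cdot g,\qquad g=(t^p)^{-1}\gamma^p\in SU(\A^p_{F,f}).
\]
Strong approximation for $I^1$ away from $\ell$ gives $g=t'^pg_\ell h$, with $t'\in\Lambda_z\cap I^1(F)$, $g_\ell\in\SL_n(F_\ell)$ and $h\in K'^\ell$. Here $t'^p$ fixes $z$. By Step 1, the image of $z\cdot g$ in $\mathcal A$ lies on $Z'$.
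\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $\wt\cX=\cX'/\Gamma_0$. By Lemma \ref{level} and Propositions \ref{free} and \ref{stable}, it satisfies the hypotheses of \S\ref{products}, with $\Omega=\Gamma/\Gamma_0$. The generic fiber of $\wt\cX/\Omega$ is the component $X=\Gamma\backslash\cD$ of $\mathrm{Sh}_K(G)$. Part b) is Theorem \ref{mult}. Parts a) and c) follow from Proposition \ref{res}, since the cohomology of $X$ embeds in that of $\wt X$, and semi-stable reduction implies unipotence \cite{RZ2}.
\end{proof}

\section{Application at Parahoric Level}\label{orthogonal}

Now $p$ is odd. Put $Q=\{\pm1\}^4$, with coordinate characters $\epsilon_1,\dots,\epsilon_4$.

\subsection{An orthogonal Shimura variety}
Let $F$ be real quadratic with $p=\fp_1\fp_2$ split, the real place $\tau_i$ inducing $\fp_i$. Choose a quadratic space $V=\langle a_0,\dots,a_6\rangle$ over $F$, with basis $e_0,\dots,e_6$, such that:
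\begin{itemize}
\item $a_0$ and $a_1$ are negative at $\tau_1$, and all other signs are positive;
\item $v_{\fp_1}(a_0)=1$, and all other valuations of the $a_j$ above $p$ are zero;
\item $a_j\equiv(-1)^j\pmod{\fp_1}$ for $j\ge1$.
\end{itemize}
Then $G_1=\mathrm{Res}_{F/\Q}\SO(V)$ is split at $p$. Take as level at $p$ the parahoric subgroup attached to the lattice spanned by the $e_j$. It contains $Q$, embedded in $\SO(V)(F)$ by
\[
\operatorname{diag}(1,1,\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4,\epsilon_1\epsilon_2\epsilon_3\epsilon_4).
\]
Choose a small level $K_1^p$ normalized by $Q$. Then $Q$ acts by prime-to-$p$ Hecke operators. It fixes the special point $x$ given by the negative plane $\langle e_0,e_1\rangle$, and its characters on the tangent space there are $\epsilon_1,\dots,\epsilon_4$ and $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$.

Let $\cX_1$ be the component containing $x$ of the Kisin--Pappas model over $W$ \cite[Theorems 0.1, 0.2]{KP}. It is projective because $G_1$ is anisotropic \cite{Ma}. Its local model is the quadric $\sum a_jX_j^2=0$ (see \cite[\S12]{HPR} and \cite{PZ}). So $\cX_1$ is smooth over $W$ except at finitely many points, where its equation is $x_1^2+\dots+x_6^2=p$.

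\begin{Lemma}\label{morse}
The reduction $z$ of $x$ is one of these points. The coordinates $x_j$ at $z$ can be chosen to be eigenvectors of $Q$, with characters $1,\epsilon_1,\dots,\epsilon_4,\epsilon_1\epsilon_2\epsilon_3\epsilon_4$.
\end{Lemma}

\begin{proof}
Suppose that $z$ is a smooth point. Then the fixed scheme of $Q$ is smooth over $W$ at $z$, and $x$ is isolated in its generic fiber. So $x$ is defined over $\Qb$, and so are its lifts to the \'etale prime-to-$p$ tower. Take $t\ne\pm1$ in $\SO(\langle e_0,e_1\rangle)(F)$, close to $1$ at $p$. Its prime-to-$p$ Hecke operator fixes such a lift, and acts on the tangent space by a scalar that generates $F(\sqrt{-a_0a_1})$ over $F$. This field is ramified at $\fp_1$, so the scalar is not in $\Qb$. This is a contradiction.

Choose regular parameters $x_j$ at $z$ that are eigenvectors of $Q$. By averaging, $p=\sum A_{ij}(x)x_ix_j$ for an equivariant symmetric matrix $A(x)$ of power series, with $A(0)$ invertible. The eigenspaces of $Q$ are mutually orthogonal, so we may assume $A(0)=1$. The equivariant substitution by $A(x)^{1/2}$ then gives the equation $\sum x_j^2=p$. At the fixed point $x$, the span of the $dx_j$ is the sum of the cotangent space and an invariant conormal line. This determines the characters.
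\end{proof}

\subsection{An auxiliary Shimura curve}
Choose $D>0$ prime to $p$ with $p$ inert in $\Q(\sqrt{-D})$. Let $B$ be an indefinite quaternion division algebra over $\Q$, split at $p$, that contains an element $\gamma$ with $\gamma^2=-D$. Put $G_2=B^\times/\mathbb G_m$. Choose a neat $K_2^p$, normalized by $\gamma$, whose elements have reduced norm of even valuation at every prime.

Take first a hyperspecial level at $p$ containing $\gamma$. The prime-to-$p$ Hecke operator $\iota$ of $\gamma$ is an involution. It fixes a CM point $c$ and acts by $-1$ on the tangent line there. Let $\cC_0$ be the smooth model of the component through $c$. After shrinking $K_2^p$, the smooth curve $\cC_0/\iota$ has positive genus.

Let $\cC\to\cC_0$ be the model with Iwahori level at $p$. It is semi-stable, and its special fiber has two components, each stable under $\iota$. One maps isomorphically onto $\cC_{0,k}$ and the other by Frobenius \cite{Bu}.

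\begin{Lemma}\label{curve}
The involution $\iota$ acts freely on the generic fiber of $\cC$.
\end{Lemma}

\begin{proof}
A fixed point gives an elliptic element $\gamma'\in G_2(\Q)$ that is conjugate into the Iwahori subgroup at $p$, and into $\gamma K_2^p$ away from $p$. By neatness it has order two, so it has a lift with square $-D'$, where $D'>0$. The valuations of $D'$ and $D$ have the same parity at every prime, so $D'/D$ is a square. Since $\gamma'$ is conjugate into an Iwahori subgroup, $-D$ is then a square modulo $p$. This contradicts the choice of $D$.
\end{proof}

\subsection{The twisted product}

\begin{proof}[Proof of Theorem \ref{B}]
Let the $j$-th factor of $Q$ act on the $j$-th factor of $\cC^4$ by $\iota$, and put
\[
\cX=(\cX_1\times\cC^4)/Q\ \longrightarrow\ \cB=(\cC/\iota)^4 .
\]
By Lemma \ref{curve}, $Q$ acts freely on the generic fiber. So $X=\cX[1/p]$ is uniformized by a torsion-free group. It is a component of the Shimura variety for $G=G_1\times G_2^4$, with parahoric level at $p$ and $K^p=(K_1^p\times(K_2^p)^4)\cdot Q$.

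Inertia acts unipotently on the cohomology of the generic fibers of $\cC$ and $\cX_1$. This follows from the Picard--Lefschetz formula, since both have ordinary quadratic singularities and odd relative dimension. The K\"unneth formula gives a).

For b), let $e$ be odd, and let $\kappa$ and $q$ be as in Corollary \ref{albert}. We verify conditions (1) and (2) of \S\ref{cones} for $\cX_O$.

Regard $\cC_{0,k}$ as a component of $\cC_k$. At the reduction of $c$ it has an anti-invariant local parameter, whose square is a parameter on $\cC_{0,k}/\iota$. Sending this square to $t_j$ in the $j$-th factor defines $\beta\in\cB(\kappa)$. At $\beta$ the scheme $\cB$ is smooth over $W$, and $\cC^4\to\cB$ is an \'etale $Q$-torsor with Kummer classes $t_1,\dots,t_4$. Near $\beta$, the scheme $\cX$ is the twist of $\cX_1\times\cB$ by this torsor. So the fixed point $z$ gives a point $\xi\in\cX(\kappa)$ above $\beta$.

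By Lemma \ref{morse}, the equation of $\cX$ at $\xi$ is
\[
y_1^2+\tilde t_1y_2^2+\tilde t_2y_3^2+\tilde t_3y_4^2+\tilde t_4y_5^2+\tilde t_1\tilde t_2\tilde t_3\tilde t_4\,y_6^2=p,
\]
where $\tilde t_j$ is a unit lifting $t_j$ in the completed local ring $C_\kappa[[w]]$ of $\cB\otimes C_\kappa$. Principal units and units of $O$ are squares. So we may take $\tilde t_j\in C_\kappa$ and replace $p$ by $\varpi^e$. This is condition (1).

Now let $\PP^1_{\kappa'}\to\cX_k$ send a $\kappa'$-point to $\xi$. The components of $(\cC/\iota)_k$ have positive geometric genus, so the composite to $\cB_k$ is constant. Our morphism thus lands in the fiber over $\beta$, and near $\xi$ it gives a solution of $q(y)=0$ in $\kappa'[[T]]$. As $q$ is anisotropic over $\kappa'$, this solution is zero, and the morphism is constant. This is condition (2). Corollary \ref{albert} now gives b).
\end{proof}

\begin{thebibliography}{KKMS}

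\bibitem[Bu]{Bu} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).

\bibitem[Ch]{Ch} C.-L. Chai, \emph{Monodromy of Hecke-invariant subvarieties}, Pure Appl. Math. Q. 1 (2005).

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Ge]{Ge} A. Genestier, \emph{Un mod\`ele semi-stable de la vari\'et\'e de Siegel de genre 3 avec structures de niveau de type $\Gamma_0(p)$}, Compositio Math. 123 (2000).

\bibitem[Ha]{Ha} U. Hartl, \emph{Semi-stability and base change}, Arch. Math. 77 (2001).

\bibitem[HPR]{HPR} X. He, G. Pappas, M. Rapoport, \emph{Good and semi-stable reductions of Shimura varieties}, J. \'Ec. polytech. Math. 7 (2020).

\bibitem[Ka]{Ka} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).

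\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, 1973.

\bibitem[KP]{KP} M. Kisin, G. Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES 128 (2018).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem[Kr]{Kr} N. Kr\"amer, \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg 73 (2003).

\bibitem[Lam]{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, 2005.

\bibitem[Lan]{Lan} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton Univ. Press, 2013.

\bibitem[LM]{LM} C. Liedtke, Y. Matsumoto, \emph{Good reduction of K3 surfaces}, Compositio Math. 154 (2018).

\bibitem[Liu]{Liu} G. Liu, \emph{Unimodular triangulations of sufficiently large dilations}, preprint, 2021.

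\bibitem[Ma]{Ma} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[P]{P} G. Pappas, \emph{Arithmetic models for Shimura varieties}, Proc. ICM 2018.

\bibitem[PZ]{PZ} G. Pappas, I. Zachos, \emph{Regular integral models for Shimura varieties of orthogonal type}, Compositio Math. 158 (2022).

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, 1996.

\bibitem[RZ2]{RZ2} M. Rapoport, Th. Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten}, Invent. Math. 68 (1982).

\bibitem[Sch]{Sch} S. Schreieder, \emph{Stably irrational hypersurfaces of small slopes}, J. Amer. Math. Soc. 32 (2019).

\bibitem[TY]{TY} R. Taylor, T. Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. 20 (2007).

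\bibitem[YZZ1]{YZZ1} J. Yang, I. Zachos, Z. Zhao, \emph{On semi-stable integral models for Shimura varieties}, arXiv:2608.07105.

\bibitem[YZZ2]{YZZ2} J. Yang, I. Zachos, Z. Zhao, \emph{Regular integral models of Shimura varieties and a conjecture of Pappas}, arXiv:2610.09475.

\bibitem[ZZ]{ZZ} I. Zachos, Z. Zhao, \emph{Semi-stable and splitting models for unitary Shimura varieties over ramified places. I}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
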